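\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ze}{\zeta}
\newcommand{\eps}{\epsilon}
\newcommand{\De}{\Delta}
\newcommand{\vt}{\vartheta}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
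\newcommand{\fr}{\mathfrak r}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sh}{\mathsf h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Transcendence of tt* metrics]{Transcendence of tt* metrics:\\ algebraic independence and irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all algebraic relations satisfied by a massive solution $g$ of the radial tt* equations of Cecotti and Vafa, in any rank and for any semisimple Lie algebra. Entries of $\log g$ which are nonzero and pairwise non-proportional are, together with their first derivatives, algebraically independent over $\C(x)$. We prove also that these solutions are irreducible in the sense of Painlev\'e. In particular, a global solution of the tt*-Toda equations of minimal period $N$ has transcendence degree $2\lfloor N/2\rfloor$ and cannot be obtained from equations of lower order. Different global solutions are algebraically independent, unless two of them differ by a shift of the index.
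\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This article is about the transcendence of solutions of the tt* equations. In canonical coordinates, and as equations in the scale parameter $x>0$, these are
\begin{equation}\label{tt0}
(x\,g'g^{-1})'=x\,[\,g\bar Ug^{-1},U\,],\qquad g(x)\in\SO_n\C,
\end{equation}
where $U=\diag(u_1,\dots,u_n)$ has distinct complex entries. In the work of Cecotti and Vafa (\cite{CV91}, \cite{CV93b}), $g$ is the ground state metric of a massive $N=2$ supersymmetric field theory with $n$ vacua, and it satisfies $g\to1$ as $x\to\infty$. We call any solution with this property \emph{massive}. The same equations govern the $n$-point scaling functions of the Ising model (\cite{SMJ}, \cite{CV93a}). When the $u_i$ are the vertices of a regular polygon, they contain the tt*-Toda equations
\begin{equation}\label{toda}
2(w_i)_{t\bar t}=-e^{2(w_{i+1}-w_i)}+e^{2(w_i-w_{i-1})},
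\end{equation}
where $w_i=w_i(|t|)$, $w_{i+N}=w_i$, $w_i+w_{-1-i}=0$, and $N=n$.

For $n=2$, equation (\ref{tt0}) is a case of the third Painlev\'e equation. For larger $n$ it is still isomonodromic (\cite{Du93}), and solutions are specified by their monodromy data. For (\ref{toda}), Guest and Ho (\cite{GH26}) have shown that this data forms a symplectic groupoid. The solutions which decay at infinity lie on its space of units, and they include all global solutions (\cite{GIL}).

Monodromy data does not tell us what kind of functions the solutions are. Might the metric of a particular theory, such as the $\C P^{n-1}$ model, satisfy a smaller system? Might it be expressible through Painlev\'e transcendents and linear equations, or through the metric of another theory? Some reductions certainly occur, since tensor products and symmetries produce them. Moreover, information about the \emph{general} solution of (\ref{tt0}) would not settle these questions. The massive solutions form a family of half the dimension, and the physical ones, with integral Stokes matrices, form a countable set.

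Our main result (Theorem \ref{main}) answers them for every massive solution and every $U$, and with any semisimple Lie algebra in place of $\fsl_n\C$. It has the form of the Lindemann--Weierstrass theorem:
\begin{quote}
\emph{Entries of $\log g$ which are nonzero and pairwise non-proportional are, together with their first derivatives, algebraically independent over $\C(x)$. If $d$ is the maximal number of such entries, then $\C(x,g,g')$ has transcendence degree $2d$ over $\C(x)$.}
\end{quote}
Several solutions can be regarded as one solution for a direct sum of Lie algebras, so this also determines all relations between different solutions. Our second result (Theorem \ref{irred}) is that the transcendence degree over an \emph{arbitrary} differential field can be smaller only if that field contains, up to algebraic extension, enough to remove a whole closed subsystem. This gives irreducibility in the sense of Painlev\'e (Corollary \ref{tower}).

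We make these results explicit at the two extremes. For generic $u_1,\dots,u_n$, every massive solution which is not block diagonal is irreducible of the maximal transcendence degree $n(n-1)$ (Corollary \ref{generic}); this applies to the Ising model. For the tt*-Toda equations, a decaying solution of minimal period $N$ is irreducible of transcendence degree $2\lfloor N/2\rfloor$, and shifts of the index are the only source of relations between such solutions (Corollary \ref{todacor}). Thus, for $N\ge4$, none of them can be expressed through Painlev\'e transcendents and classical functions.

The proofs do not use the Riemann--Hilbert correspondence. The Zariski closure of a massive solution contains the trivial solution $g=1$, along which the linearized equation is a sum of Bessel equations. We show that certain integrals of products of Bessel functions cannot be evaluated in closed form. It follows that the closure is invariant under the kinetic and potential parts of the Hamiltonian separately, and under a product of copies of $\SL_2\C$. It is then invariant under the quartic Birkhoff normal form, which we compute, and this forces it to be linear in exponential coordinates.

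We close the introduction with a comparison to earlier work. Irreducibility of the first Painlev\'e equation is due to Nishioka and Umemura (\cite{Ni88}, \cite{Um90}). For the third equation it was proved in \cite{UW98} and \cite{OKSO}, which cover (\ref{toda}) for $N=2,3$. Algebraic independence of distinct solutions was proved by Nishioka (\cite{Ni04}) for the first equation, and by Nagloo, Pillay and Freitag for other Painlev\'e equations with generic parameters (see \cite{NP14}, \cite{FN}). All these equations have order two. In higher order there are results for equations with generic coefficients (\cite{DF}, \cite{Ja}), which do not apply to (\ref{tt0}). We know of no earlier determination of the transcendence degree of a tt* metric beyond the second order cases.

Several ideas are borrowed. Higher variational equations along a particular solution were used by Morales-Ruiz, Ramis and Sim\'o (\cite{MRS}) to study integrability, and by Casale and Weil (\cite{CW}) to prove irreducibility of general solutions of second order equations; see also \cite{NR}. Lemma \ref{siegel} is a form of Siegel's theorem on Bessel functions (\cite{Si29}), and for equal masses Lemma \ref{bessel} is close to the cohomology computations of \cite{FSY}. Proposition \ref{normal} extends the normal form of the periodic Toda lattice found by Henrici and Kappeler (\cite{HK}). The cancellation in its proof is the one behind the vanishing of the four-point amplitude in self-dual theories (\cite{OV}). Deducing irreducibility from relations between several copies of a solution is a method from model theory (see \cite{FJM}).

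\section{Massive solutions}\label{massive}

\subsection{The tt* equations.}\label{eqs}

Let $G$ be a connected complex semisimple matrix group, with Lie algebra $\fg$, Killing form $(\ ,\ )$, Cartan subalgebra $\fh$ and root system $\De$. Let $\sigma$ be an involution of $\fg$ which is $-1$ on $\fh$. Denote its fixed subalgebra by $\fk$ and the corresponding connected subgroup by $K$. We choose root vectors with $\sigma e_\al=e_{-\al}$ and $(e_\al,e_{-\al})=\frac12$. An element of $\fk$ is written
\[
q=\sum_{\al\in\De}q_\al e_\al,\qquad q_{-\al}=q_\al .
\]
The components $q_\al$, for $\al$ positive, are orthonormal coordinates on $\fk$.

Fix a regular element $U\in\fh$. Put $u_\al=\al(U)\ne0$, and define $\bar U\in\fh$ by $\al(\bar U)=\bar u_\al$. The number $m_\al=|u_\al|$ is called the \emph{mass} of $\al$. The operator $M=\ad U\ad\bar U$ multiplies $e_\al$ by $m_\al^2$. We choose the positive roots $\De_+$ so that their $u_\al$ lie in an open half plane.

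\begin{definition}
A \emph{massive solution} is a solution $g:(x_0,\infty)\to K$ of
\begin{equation}\label{tt}
(x\,g'g^{-1})'=x\,[\Ad_g\bar U,U]
\end{equation}
such that $g(x)\to1$ as $x\to\infty$.
\end{definition}

No reality condition is imposed. For $\fg=\fsl_n\C$ and $\sigma X=-X^T$ we recover (\ref{tt0}), and the $q_\al$ are constant multiples of the matrix entries. A finite collection of massive solutions, for various $(\fg,U)$, is a massive solution for the direct sum.

To obtain (\ref{toda}), take $\fg=\fsl_N\C$ and let $U=\Pi$ be the cyclic permutation matrix with entries $1$ in positions $(i,i+1)$. Let $\sigma X$ be minus the transpose of $X$ about the anti-diagonal. Then $\fh$ is spanned by $\Pi,\dots,\Pi^{N-1}$, and $\bar U=\Pi^{-1}$. With $x=2|t|$ and $g=\diag(e^{2w_0},\dots,e^{2w_{N-1}})$, equation (\ref{tt}) is exactly (\ref{toda}).

\subsection{The Hamiltonian form.}\label{ham}

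Equation (\ref{tt}) has the Lagrangian $x\left(\frac12(g'g^{-1},g'g^{-1})+W\right)$, where $W=(U,\Ad_g\bar U)-(U,\bar U)$. Near $g=1$ we write $g=e^q$ and $Q=xg'g^{-1}$. With $\varphi(z)=(e^z-1)/z$ and $\psi(z)=\varphi(z)\varphi(-z)=1+z^2/12+\cdots$, we have $Q=x\varphi(\ad q)q'$, and the momentum is
\[
p=x\,\psi(\ad q)q'=\varphi(-\ad q)Q.
\]
The Hamiltonian is $T/x-xW$, where $T=\frac12(p,\psi(\ad q)^{-1}p)$. Let $T_k,W_k$ be the homogeneous parts of degree $k$, and write $q_U=[U,q]$, $q_{\bar U}=[\bar U,q]$. Then
\begin{gather*}
T_2=\tfrac12(p,p),\qquad T_3=0,\qquad T_4=\tfrac1{24}([q,p],[q,p]),\\
W_2=\tfrac12(q,Mq),\qquad W_3=\tfrac16(q,[q_U,q_{\bar U}]),\qquad W_4=\tfrac1{24}([q,q_U],[q,q_{\bar U}]).
\end{gather*}
The gradient of $W_3$ is $\frac12[q_U,q_{\bar U}]$. We shall need two features of these formulae.

\smallskip
\noindent(H1) The function $T-T_2$ depends on $p$ only through $[q,p]$. Hence it is annihilated by $\sum q_\al\,\partial/\partial p_\al$.

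\smallskip
\noindent(H2) If a monomial $q_\al q_\be q_\ga$ occurs in $W_3$, then $\pm m_\al\pm m_\be\pm m_\ga\ne0$ for all choices of signs.

\smallskip
\noindent To see (H2), note that $W_3$ is a sum of terms with $\al+\be+\ga=0$, whose coefficients contain the factor $u_\al\bar u_\be-u_\be\bar u_\al$. This factor vanishes unless $u_\al,u_\be,u_\ga$ are the sides of a nondegenerate triangle.

Let $\cO$ be the ring of convergent power series in $(q,p)\in\fk\oplus\fk$, with maximal ideal $\fm$. For $F\in\cO$ let $X_F=\sum(F_{p_\al}\partial_{q_\al}-F_{q_\al}\partial_{p_\al})$. The operator $x\,d/dx$ along solutions is given by the derivation
\[
\vt=x\partial_x+X_T-x^2X_W
\]
of $\cO[x]$. In the coordinates $(g,Q)$, the fields $X_T$ and $X_W$ are algebraic vector fields on $K\times\fk$.

\begin{definition}
An \emph{invariant prime} is a prime ideal $\cP\subset\cO[x]$ such that $\vt\cP\subset\cP$ and $\cP\subset\fm[x]$.
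\end{definition}

\begin{proposition}\label{decay}
Let $g$ be a massive solution. The set of $F\in\cO[x]$ such that $F(x,q(x),p(x))=0$ for all large $x$ is an invariant prime.
\end{proposition}

\begin{proof}
The set is a $\vt$-stable ideal, and it is prime because solutions are real analytic. It suffices to show that $q$ and $p$ decay exponentially, for then the polynomial $F(x,0,0)$ decays exponentially and must be zero.

The equation has the form $q''+q'/x=Mq+O(|q|^2+|q||q'|^2)$. Since $q\to0$, the function $\rho=\sum|q_\al|^2$ satisfies $\rho''+\rho'/x\ge c^2\rho$ for large $x$, with some $c>0$. By the maximum principle, $\rho$ is bounded by a multiple of the Bessel function $K_0(cx)$. By (\ref{tt}), $Q$ then converges exponentially to a limit $Q_\infty$. Thus $q'-Q_\infty/x$ is exponentially small, and $q\to0$ forces $Q_\infty=0$.
\end{proof}

\subsection{The linearized equation.}\label{lin}

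For $\al\in\De_+$ the vector fields
\[
\se_\al=q_\al\partial_{p_\al},\qquad \sff_\al=p_\al\partial_{q_\al},\qquad \sh_\al=q_\al\partial_{q_\al}-p_\al\partial_{p_\al}
\]
form an $\fsl_2$-triple. Summing over the roots of a given mass $m$, we obtain a triple $\se_m,\sff_m,\sh_m$. Let $\fr$ be the Lie algebra spanned by these last triples; it has one factor $\fsl_2\C$ for each distinct mass. Put
\[
\se=\sum\se_m,\quad \sff=\sum\sff_m,\quad \sh=\sum\sh_m,\quad \se_M=\sum m^2\se_m,\quad D=\sff+\se_M .
\]
Thus $X_{T_2}=\sff$ and $X_{W_2}=-\se_M$. The element $D$ is semisimple, and $\se,\sff,\se_M$ generate $\fr$. For a finite dimensional $\fr$-module $E$, the linear part of $\vt$ defines an operator
\[
\nabla=x\partial_x+\sff+x^2\se_M
\]
on $\C(x)\otimes E$. By \emph{weight} we mean an eigenvalue of $\sh$. Recall that $\ker\se\cap\im\sff=0$, and that $\sff$ is injective on vectors of positive weight.

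Call $b\in E$ \emph{admissible} if it is a sum of highest weight vectors of irreducible submodules $E'$, where in each case either the weight is at least $4$, or the weight is $3$ and $D$ is invertible on $E'$. Homomorphisms of $\fr$-modules preserve admissibility.

\begin{lemma}\label{bessel}
Suppose that $a\in\ker\se$, that $b$ is admissible, and that $\phi\in\C(x)\otimes E$ satisfies $\nabla\phi=a+x^2b$. Then $\phi$ is a constant $\fr$-invariant vector.
\end{lemma}

\begin{proof}
We may assume that $E$ is irreducible. Clearly $\phi$ has no pole in $\C^*$, so $\phi=\sum\phi_jx^j$ is a Laurent polynomial, with
\begin{equation}\label{rec}
(j+\sff)\phi_j+\se_M\phi_{j-2}=\delta_{j0}\,a+\delta_{j2}\,b .
\end{equation}
As $\sff$ is nilpotent, $\phi_j=0$ if $j$ is negative or odd. Then $\sff\phi_0=a$ lies in $\ker\se\cap\im\sff$, so $\sff\phi_0=a=0$.

Give $x^jv$ the degree $j-k/2$ when $v$ has weight $k$. The operator $\sff+x^2\se_M$ raises degree by $1$. The term $x^2b$ has degree at most $0$, except that it has degree $\frac12$ if $b$ has weight $3$. We claim that $\phi$ has degree at most $0$. Suppose its top part has degree $\delta>0$, and let $v\ne0$ be the value of this part at $x=1$. The part of the equation of degree $\delta+1$ gives $Dv=0$. This rules out the case of weight $3$. The part of degree $\delta$ then gives $(\delta+\frac12\sh)v\in\im D$. But $\sh v=[\se,D]v=-D\se v$. Hence $v\in\ker D\cap\im D=0$, which proves the claim.

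Thus $\phi_j$ has only weights $\ge2j$. Since $\sff\phi_0=0$, the vector $\phi_0$ has weight $0$ and $\se\phi_0=0$. Consider (\ref{rec}) for $j=2$:
\[
(2+\sff)\phi_2=b-\se_M\phi_0\in\ker\se .
\]
If $\phi_2\ne0$, let $v$ be its component of lowest weight. Then $\sff v$ is a weight component of the right hand side, so $\sff v\in\ker\se\cap\im\sff=0$. This is impossible, as $v$ has positive weight. So $\phi_2=0$ and $b=\se_M\phi_0$. The two sides have different weights, so both vanish. Now (\ref{rec}) gives $\phi=\phi_0$, and $\phi_0$ is annihilated by the generators $\se,\sff,\se_M$ of $\fr$.
\end{proof}

\begin{lemma}\label{siegel}
Every $\nabla$-stable $\C(x)$-subspace of $\C(x)\otimes E$ has the form $\C(x)\otimes E_0$, where $E_0$ is an $\fr$-submodule.
\end{lemma}

\begin{proof}
On the standard module of the factor of mass $m$, the equation $\nabla\phi=0$ is equivalent to $y''+y'/x=m^2y$. This is irreducible over $\C(x)$. Indeed, a solution with rational logarithmic derivative would be an eigenvector of the monodromy, hence a multiple of $I_0(mx)$, which has infinitely many zeros.

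In characteristic zero, semisimplicity of differential modules is preserved by tensor products and subquotients (see \cite{PS}, Chapter 2). So $(\C(x)\otimes E,\nabla)$ is semisimple, and a stable subspace is the image of a projection $\phi\in\C(x)\otimes\End E$ with $\nabla\phi=0$. By Lemma \ref{bessel}, $\phi$ is constant and commutes with $\fr$.
\end{proof}

\section{The ideal of relations}\label{ideal}

In this section we classify the invariant primes. We shall often use Krull's theorem that an ideal $I$ of a Noetherian local ring with maximal ideal $\mathfrak n$ is equal to $\bigcap_k(I+\mathfrak n^k)$.

\subsection{Elimination of $x$.}\label{elim}

\begin{proposition}\label{decouple}
Every invariant prime has the form $\cP=P[x]$, where $P\subset\cO$ is a prime ideal which is stable under $\fr$, $X_T$, $X_W$, and all $X_{T_k}$, $X_{W_k}$.
\end{proposition}

\begin{proof}
Let $\cA$ be the localization of $\cO[x]$ at $\fm[x]$. Fix $k$, and identify $E=\cO/\fm^k$ with the graded space of polynomials of degree less than $k$. Then $\cA/\fm^k\cA=\C(x)\otimes E$. On this space
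\[
\vt=\nabla+C,\qquad C=\mathsf a+x^2\mathsf b,\qquad \mathsf a=X_{T-T_2},\quad \mathsf b=-X_{W-W_2},
\]
and $\mathsf a,\mathsf b$ strictly raise the degree. Regard $\End E$ as an $\fr$-module by commutators; we have $[\xi,X_F]=X_{\xi F}$ for $\xi\in\fr$. By (H1), $\mathsf a$ is annihilated by $\se$. A monomial of degree $j$ in the $q_\al$ is a highest weight vector of weight $j$. On the module generated by $q_\al q_\be q_\ga$, the eigenvalues of $D$ have the form $\pm m_\al\pm m_\be\pm m_\ga$. So $\mathsf b$ is admissible, by (H2).

Let $\cI\subset\C(x)\otimes E$ be the image of $\cP\cA$. It is a $\vt$-stable subspace. The terms of lowest degree of its elements span a graded $\nabla$-stable subspace. By Lemma \ref{siegel} this is $\C(x)\otimes E_0$, for a graded submodule $E_0$. Choose a graded complementary submodule $E_1$. Then $\cI$ is the graph of a map
\[
\phi=\phi^{(1)}+\phi^{(2)}+\cdots\in\C(x)\otimes\Hom(E_0,E_1),
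\]
where $\phi^{(j)}$ raises degree by $j$. Writing $C$ in block form, we can express the stability of $\cI$ as
\begin{equation}\label{riccati}
\nabla\phi=\phi\,C_{00}+\phi\,C_{01}\phi-C_{10}-C_{11}\phi .
\end{equation}
Assume that $\phi^{(i)}$ is constant and $\fr$-invariant for $i<j$. The part of degree $j$ of the right hand side of (\ref{riccati}) involves only these $\phi^{(i)}$, and it is linear in $C$. It is therefore the image of $\mathsf a+x^2\mathsf b$ under a constant homomorphism of $\fr$-modules. By Lemma \ref{bessel}, $\phi^{(j)}$ is constant and $\fr$-invariant too.

By induction, $\cI=\C(x)\otimes I$ for an $\fr$-submodule $I$. As $\cI$ is stable under $\mathsf a+x^2\mathsf b$, the space $I$ is stable under $\mathsf a$ and $\mathsf b$. It is stable under each $X_{T_j}$ and $X_{W_j}$, because $T_j$ and $W_j$ are the components of $T$ and $W$ of weights $j-4$ and $j$ respectively.

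This holds for every $k$. By Krull's theorem $\cP\cA$, and hence $\cP=\cP\cA\cap\cO[x]$, is stable under all these derivations and under $\partial_x$. An ideal of $\cO[x]$ which is stable under $\partial_x$ is generated by its intersection with $\cO$.
\end{proof}

\subsection{The quartic normal form.}\label{nf}

For $\al,\be\in\De_+$ we define
\[
B_{\al\be}=\begin{cases}(\al,\be)&\text{if $u_\al/u_\be$ is real and positive,}\\ 0&\text{otherwise.}\end{cases}
\]
So two roots interact only if they give the same ray in the $u$-plane. These groups of roots are the ones which support the individual Stokes factors (cf.\ \cite{GH26}, section 2).

\begin{lemma}\label{posdef}
If all roots in $J\subset\De_+$ have the same mass, then the matrix $B_J=(B_{\al\be})_{\al,\be\in J}$ is positive definite.
\end{lemma}

\begin{proof}
The matrix is block diagonal, and each block is the Gram matrix of a set of roots with the same value $u_\al$. Since $U$ is regular, the difference of two such roots is not a root, so their inner product is $\le0$. Positive roots with this property are linearly independent.
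\end{proof}

By (H2), $D$ is invertible on the $\fr$-module generated by $W_3$, so this module contains $\chi$ with $D\chi=W_3$. Let $\langle\ \rangle$ denote the projection of polynomials onto $\ker D$ along $\im D$. The quartic Birkhoff normal form of $T-W$ is
\[
\cN=\bigl\langle T_4-W_4+\tfrac12X_\chi W_3\bigr\rangle ,
\]
and we take this formula as the definition of $\cN$.

\begin{proposition}\label{normal}
Put $I_\al=\frac12(m_\al q_\al^2-p_\al^2/m_\al)$. Then
\[
\cN=-\frac1{16}\sum_{\al,\be\in\De_+}B_{\al\be}I_\al I_\be .
\]
\end{proposition}

\begin{proof}
A \emph{mode} is a pair $a=(\al_a,\om_a)$ with $\al_a\in\De$ and $\om_a=\pm m_{\al_a}$. Put
\[
u_a=u_{\al_a},\qquad y_a=\tfrac12(q_{\al_a}+p_{\al_a}/\om_a),\qquad z_a=y_ae_{\al_a}.
\]
Then $Dy_a=\om_ay_a$, $q=\sum z_a$ and $p=\sum\om_az_a$. Choose $\la_a,\mu_a$ such that $(\la_a^2,\mu_a^2,\la_a\mu_a)=k_a$, where $k_a=(u_a,\bar u_a,\om_a)$. Define
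\[
d_{ab}=\la_a\mu_b-\la_b\mu_a,\qquad s_{ab}=\la_a\mu_b+\la_b\mu_a,\qquad \ze_a=\la_a/\mu_a=u_a/\om_a .
\]
We have $u_a\bar u_b-u_b\bar u_a=d_{ab}s_{ab}$. We also use the bilinear form
\[
k_a\cdot k_b=\om_a\om_b-\tfrac12(u_a\bar u_b+u_b\bar u_a)=-\tfrac12d_{ab}^2 .
\]
Note that $d_{ab}=0$ if and only if $\ze_a=\ze_b$, that is, $k_a$ and $k_b$ are proportional.

\smallskip
\noindent{\bf (i) Expansion in modes.}
We have $X_\chi W_3=(Y,\Phi)$, where $Y$ is the gradient of $\chi$ with respect to $p$, and
\[
\Phi=\tfrac12[q_U,q_{\bar U}]=\tfrac14\sum_{a,b}d_{ab}s_{ab}[z_a,z_b].
\]
Differentiating $D\chi=W_3$ with respect to $p$ and $q$ gives $(M-D^2)Y=\Phi$. The operator $M-D^2$ multiplies $[z_a,z_b]$ by $d_{ab}^2$. Hence
\[
Y=\tfrac14\sum_{d_{ab}\ne0}\frac{s_{ab}}{d_{ab}}[z_a,z_b]
\]
modulo the kernel of $M-D^2$. This kernel does not contribute to $\langle(Y,\Phi)\rangle$, because $M-D^2$ is symmetric for this pairing and $\Phi$ lies in its image. Using $[q,p]=\frac12\sum(\om_b-\om_a)[z_a,z_b]$ and the analogous formulae for $[q,q_U]$ and $[q,q_{\bar U}]$, we obtain
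\begin{equation}\label{sum}
96\,\cN=\sum c_{1234}\Bigl((k_2-k_1)\cdot(k_4-k_3)+3\,s_{12}s_{34}\frac{d_{34}}{d_{12}}\Bigr).
\end{equation}
Here $c_{1234}=([z_1,z_2],[z_3,z_4])$, and the sum is over ordered quadruples of modes with $\sum\al_i=0$ and $\sum\om_i=0$. The last term is omitted when $d_{12}=0$.

\smallskip
\noindent{\bf (ii) The cancellation.}
Quadruples for which all $d_{ij}$ vanish contribute nothing, so we discard them. For the others, $\sum k_i=0$ says that the vectors $(\la_i)$ and $(\mu_i)$ span an isotropic plane in $\C^4$. Such a plane is self-dual or anti-self-dual. Thus there is a sign $\eps$, unchanged by cyclic permutations of $1,2,3$, such that
\[
(d_{34},d_{14},d_{24})=\eps\,(d_{12},d_{23},d_{31}).
\]
The Pl\"ucker relation gives $d_{12}^2+d_{23}^2+d_{31}^2=0$. When $d_{12}\ne0$, the bracket in (\ref{sum}) is equal to
\[
n_{1234}=d_{23}^2-d_{31}^2+3\eps\,s_{12}s_{34},
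\]
and when $d_{12}=0$ it is $n_{1234}-3\eps s_{12}s_{34}$. From the polynomial identity $s_{12}s_{34}-s_{23}s_{14}=d_{31}d_{24}$ we get
\[
n_{1234}-n_{2314}=-3d_{31}^2+3\eps\,d_{31}d_{24}=0 .
\]
The Jacobi identity gives $c_{1234}+c_{2314}+c_{3124}=0$. Therefore $\sum c_{1234}n_{1234}=0$, and
\begin{equation}\label{left}
32\,\cN=-\sum_{d_{12}=0}\eps\,s_{12}s_{34}\,c_{1234}.
\end{equation}

\smallskip
\noindent{\bf (iii) The remaining terms.}
If $d_{12}=0$, then $d_{34}=0$ and $d_{23}\ne0$. The vector $k_1+k_2=-k_3-k_4$ is proportional to both $k_2$ and $k_3$, so it is zero. In particular $\al_1+\al_2$ vanishes on $U$ and is not a root. So $c_{1234}=0$ unless the quadruple is $(a,-a,b,-b)$, where $-a=(-\al_a,-\om_a)$ and $\ze_a\ne\ze_b$.

In that case $(\la_2,\mu_2)=\kappa(\la_1,\mu_1)$ and $(\la_4,\mu_4)=\kappa'(\la_3,\mu_3)$, with $\kappa^2=\kappa'^2=-1$. Hence $\eps=\kappa'/\kappa$ and $\eps s_{12}s_{34}=-4\om_a\om_b$. Also $c_{1234}=\frac14(\al_a,\al_b)y_ay_{-a}y_by_{-b}$. Put
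\[
j_a=\om_ay_ay_{-a}\,\al_a=\tfrac12\,\mathrm{sign}(\om_a)\,I_{\al_a}\al_a,\qquad j_\ze=\sum_{\ze_a=\ze}j_a=\sum_{u_\al\in\R_{>0}\ze}I_\al\,\al .
\]
As $\sum_aj_a=0$, formula (\ref{left}) becomes
\[
32\,\cN=\sum_{\ze_a\ne\ze_b}(j_a,j_b)=-\sum_\ze(j_\ze,j_\ze).
\]
Opposite directions $\pm\ze$ make equal contributions, and the result follows.
\end{proof}

\subsection{Special subspaces.}\label{special}

The next lemma is a local version of the fact that an algebraic set invariant under a one-parameter subgroup of a torus is invariant under its Zariski closure.

\begin{lemma}\label{torus}
Let $\nu_\ga$ $(\ga\in\De_+)$ be polynomials in the products $q_\al p_\al$, and let $P\subset\cO$ be a prime ideal stable under $X=\sum\nu_\ga\sh_\ga$. If $\nu_\al-\nu_\be\notin P$, then there is $c\in\Q^{\De_+}$ with $c_\al\ne c_\be$ such that $P$ is stable under $\sum c_\ga\sh_\ga$.
\end{lemma}

\begin{proof}
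We may assume $P\ne\fm$. The local domain $\cO/P$ is dominated by a discrete valuation ring. Completing it, we obtain a field $\Bbbk\supset\C$ and a $\C$-algebra homomorphism $\iota:\cO\to\Bbbk[[\tau]]$ with kernel $P$ and with $\iota(\fm)\subset(\tau)$. Write $\iota\nu=\nu^0+\tau\nu^1+\cdots$, with $\nu^j\in\Bbbk^{\De_+}$.

Let $F\in P$, and decompose it as $F=\sum F_\ell$, where $\ell\in\Z^{\De_+}$ and $\sh_\ga F_\ell=\ell_\ga F_\ell$. Then $\iota F_\ell\to0$ in the $\tau$-adic topology. Since $X^kF=\sum(\ell\cdot\nu)^kF_\ell$ belongs to $P$ for all $k$, we have
\begin{equation}\label{expsum}
\sum_\ell\iota(F_\ell)\exp(s\,\ell\cdot\iota\nu)=0\quad\text{in }\Bbbk[[\tau,s]].
\end{equation}
The coefficient of each power of $\tau$ is a finite sum of polynomials in $s$ multiplied by exponentials $\exp(s\,\ell\cdot\nu^0)$. Distinct exponentials are linearly independent over $\Bbbk[s]$. So (\ref{expsum}) holds separately for each value of $\ell\cdot\nu^0$. In each of these sums, cancel the common exponential and replace $s\tau$ by $s$. This gives an identity of the same form, with $\nu^1+\tau\nu^2+\cdots$ in place of $\iota\nu$, and we can repeat the argument.

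Finitely many $\nu^j$ span all the others. We conclude that the sum of the $\iota F_\ell$ over each coset of $\Lambda=\{\ell\mid\ell\cdot\nu\in P\}$ is zero. Therefore $\sum c_\ga\sh_\ga F\in P$ whenever $c$ is orthogonal to $\Lambda$. The lattice $\Lambda$ is saturated, and it does not contain the difference of the basis vectors indexed by $\al$ and $\be$. So such a $c$ can be chosen with $c_\al\ne c_\be$.
\end{proof}

\begin{definition}
A linear subspace $\fl\subset\fk$ is \emph{special} if $X_T$ and $X_W$ are tangent to $\fl\oplus\fl$ near the origin.
\end{definition}

\begin{theorem}\label{class}
The invariant primes are exactly the ideals of $\cO[x]$ defined by the subspaces $\fl\oplus\fl$ with $\fl$ special. Every special subspace has a basis of eigenvectors of $M$ whose supports in $\De_+$ are pairwise disjoint. For a given $\fg$, only finitely many subspaces are special for some $U$.
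\end{theorem}

\begin{proof}
A special subspace clearly defines an invariant prime. Conversely, let $P[x]$ be an invariant prime, as in Proposition \ref{decouple}. The polynomials $F$ such that $X_FP\subset P$ form an $\fr$-stable Lie algebra under the Poisson bracket. It contains $T_4$, $W_4$, $W_3$, hence $\chi$, hence $\cN$. It is stable under the group $\prod_m\SL_2\C$ with Lie algebra $\fr$, and an element of this group takes each $I_\al$ to $q_\al p_\al$. By Proposition \ref{normal}, $P$ is stable under
\[
\sum_\al\nu_\al\sh_\al,\qquad \nu_\al=\sum_\ga B_{\al\ga}\,q_\ga p_\ga .
\]

Consider the Lie algebra of all linear combinations of the $\se_\al,\sff_\al,\sh_\al$ which preserve $P$. It contains $\se,\sff,\sh$, so it has the form $\fsl_2\C\otimes R$, where $R$ is a unital algebra of functions on $\De_+$. Thus $R$ consists of the functions which are constant on the blocks $J$ of a partition. Since $\fr$ preserves $P$, the mass is constant on each block. For each block we have a triple $\se_J,\sff_J,\sh_J$ preserving $P$.

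Let $\al,\be\in J$. By Lemma \ref{torus}, $\nu_\al-\nu_\be\in P$. Applying $\se_J$, we see that the class of $\sum_{\ga\in J}B_{\al\ga}q_\ga^2$ in $\cO/P$ is the same for all $\al\in J$; call it $\rho_J$. By Lemma \ref{posdef},
\begin{equation}\label{squares}
q_\ga^2\equiv c_\ga\,\rho_J\pmod P\quad(\ga\in J),\qquad\text{where }(c_\ga)=B_J^{-1}(1,\dots,1)^T .
\end{equation}
Choose $\be\in J$ with $c_\be\ne0$, and write $q_J=q_\be$, $p_J=p_\be$. As $P$ is prime, $q_\ga\equiv\pm\sqrt{c_\ga/c_\be}\;q_J$ for every $\ga\in J$. Applying $\sff_J$ gives the same relations between the $p_\ga$. Similarly, if $q_J\in P$ then $p_J\in P$.

Let $\fl$ be the subspace defined by these linear relations, including $q_J=0$ whenever $q_J\in P$. The remaining $q_J,p_J$ are coordinates on $\fl\oplus\fl$. Let $\bar P$ be the image of $P$ in the ring of convergent series in these coordinates. It is a prime ideal which contains no $q_J$, and it is stable under one copy of $\fsl_2\C$ for each $J$. The spaces of polynomials which are homogeneous in each pair $(q_J,p_J)$ are irreducible and pairwise non-isomorphic modules. If $\bar P\ne0$, then by Krull's theorem it contains one of these spaces. It then contains a monomial in the $q_J$, which is impossible. So $P$ is the ideal of $\fl\oplus\fl$, and $\fl$ is special.

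The construction exhibits the required basis. There are only finitely many choices for $\De_+$, the matrix $B$, the partition, the vanishing blocks and the signs, and this gives the last statement.
\end{proof}

It remains to compare the analytic coordinates $(q,p)$ with the algebraic coordinates $(g,Q)$. For a special subspace $\fl$, let $Z_\fl\subset K\times\fk$ be the Zariski closure of the germ of $\fl\oplus\fl$ at the origin. It is an irreducible variety. We shall use the fact that, in a Noetherian $\Q$-algebra, the minimal primes over an ideal stable under a derivation are stable under that derivation (\cite{Se67}).

\begin{proposition}\label{alg}
The germ of $Z_\fl$ at $(1,0)$ is $\fl\oplus\fl$. In particular $\dim Z_\fl=2\dim\fl$.
\end{proposition}

\begin{proof}
The variety $Z_\fl$ is invariant under $X_T$ and $X_W$, hence so are its analytic branches at $(1,0)$. By Theorem \ref{class}, each branch has the form $\fl'\oplus\fl'$. It suffices to prove that $\fl'\subset\fl$.

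By Proposition \ref{decouple}, $X_{T_4}$ is tangent to $\fl\oplus\fl$. Hence $(\ad q)^2p\in\fl$ for $q,p\in\fl$. Now
\[
Q+\Ad_{g^{-1}}Q=(\ad q)\coth(\tfrac12\ad q)\,p ,
\]
and the function $z\coth(z/2)$ is even. So the algebraic condition $Q+\Ad_{g^{-1}}Q\in\fl$ holds on $\fl\oplus\fl$, and therefore on $Z_\fl$. At a point $(0,p)$ of $\fl'\oplus\fl'$ it says that $2p\in\fl$.
\end{proof}

\section{Main Results}\label{results}

Let $g$ be a massive solution, and put $q=\log g$ for large $x$. Let $\fl\subset\fk$ be the linear span of the values of $q$. Among the functions $q_\al(x)$, choose a maximal set $q_1,\dots,q_d$ of functions which are nonzero and pairwise non-proportional. We write $\C(x,g,g')$ for the differential field generated by $x$ and the matrix entries of $g$ and $g'$.

\subsection{Algebraic independence.}\label{indep}

\begin{theorem}\label{main}
For every massive solution $g$ the following hold.

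\noindent(i) The subspace $\fl$ is special and has dimension $d$. Two nonzero components $q_\al,q_\be$ can be proportional only if $m_\al=m_\be$.

\noindent(ii) The functions $q_1,\dots,q_d,q_1',\dots,q_d'$ are algebraically independent over $\C(x)$. More strongly, let $F$ be a polynomial in $x$ whose coefficients are convergent power series in $2d$ variables. If $F(x,q_1,\dots,q_d,xq_1',\dots,xq_d')=0$ for all large $x$, then $F=0$.

\noindent(iii) The Zariski closure of the curve $(x,g,xg'g^{-1})$ is $\C\times Z_\fl$. In particular
\[
\trdeg_{\C(x)}\C(x,g,g')=2d .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{decay} and Theorem \ref{class}, the ideal of relations of $g$ in $\cO[x]$ is defined by a special subspace. The linear forms in $q$ which belong to this ideal are those which vanish on all $q(x)$, so the subspace is $\fl$. The basis in Theorem \ref{class} shows that $q_1,\dots,q_d$ are linear coordinates on $\fl$, and it gives (i).

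Since $\psi$ is even and $(\ad q)^2$ preserves $\fl$ for $q\in\fl$, the substitution $p=\psi(\ad q)\,xq'$ is an analytic change of coordinates on $\fl\oplus\fl$. This gives (ii). Finally, the algebraic relations of $g$ are the elements of its ideal of relations which are polynomials in $(x,g,Q)$. They define $\C\times Z_\fl$, and (iii) follows from Proposition \ref{alg}.
\end{proof}

\begin{remark}
The constants of proportionality are given by (\ref{squares}). For example, if $\fg=\fsl_n\C$ and no three of $u_1,\dots,u_n$ are collinear, then $B$ is a scalar matrix. In this case every relation follows from relations $q_{ij}=0$ and $q_{ij}=\pm q_{kl}$, the latter with $|u_i-u_j|=|u_k-u_l|$.
\qed
\end{remark}

\subsection{Irreducibility.}\label{irr}

On $\fl\oplus\fl$, equation (\ref{tt}) is a first order system in the coordinates $q_j,p_j$, $1\le j\le d$.

\begin{definition}
A subset $S\subset\{1,\dots,d\}$ is \emph{closed} if, for $j\in S$, the functions $\vt q_j$ and $\vt p_j$ on $\fl\oplus\fl$ depend only on $x$ and the $q_i,p_i$ with $i\in S$. We say that $g$ is \emph{coupled} if there is no nonempty proper closed subset.
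\end{definition}

\begin{theorem}\label{irred}
Let $\F\supset\C(x)$ be any differential field, lying in a common differential field with $\C(x,g,g')$. Then there is a closed subset $S$ such that
\[
\trdeg_\F\F(g,g')=2(d-|S|).
\]
In particular, if $g$ is coupled, this transcendence degree is $0$ or $2d$.
\end{theorem}

\begin{proof}
We may assume that $\F$ is algebraically closed. Put $y=(g,Q)$ and $r=\trdeg_\F\F(y)$. Choose a subfield of $\F$, of finite transcendence degree $e$ over $\C(x)$, over which $y$ already has transcendence degree $r$. Fix $k>\max(e,2d)$ with $k\ge2$.

The tensor product over $\F$ of $k$ copies of $\F[y]$ is a differential domain. It contains $k$ copies $y_1,\dots,y_k$ of $y$, and
\begin{equation}\label{count}
kr\le\trdeg_{\C(x)}\C(x,y_1,\dots,y_k)\le kr+e .
\end{equation}
Let $\cJ$ be the ideal of polynomial relations over $\C$ between $x,y_1,\dots,y_k$. It is prime, $\vt$-stable, and symmetric in the $y_i$. The multiplication map from the tensor product to $\F[y]$ shows that every relation in $\cJ$ is satisfied by $(x,y,\dots,y)$.

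We now apply section \ref{ideal} to $\fg^k$, writing $\cO_k$ for its ring of convergent series. The ideal $\cJ\cO_k[x]$ is contained in the invariant prime of the massive solution $(g,\dots,g)$. Inside the latter, choose a minimal prime over $\cJ\cO_k[x]$. This is an invariant prime, so it is defined by a special subspace $\fl'\subset\fk^k$ which contains the diagonal of $\fl^k$. As $\cO_k$ is flat over the coordinate ring of $(K\times\fk)^k$, this minimal prime contracts to $\cJ$. Thus $\cJ$ is the ideal of $\C\times Z_{\fl'}$. By Proposition \ref{alg}, $\fl'$ is symmetric under permutations, and it is contained in $\fl^k$ because each $y_i$ lies on $Z_\fl$.

Let $q_j^{(i)}$ be the coordinates on $\fl^k$. By Theorem \ref{class}, $\fl'$ is defined by the vanishing of some coordinates and by proportionalities between pairs of coordinates. Since it contains the diagonal, the only possible equations are $q_j^{(i)}=q_j^{(i')}$. By symmetry there is a subset $S$ such that
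\[
\fl'=\{q_j^{(1)}=\dots=q_j^{(k)}\ \text{ for all }j\in S\}.
\]
For $j\in S$ we have $\vt q_j^{(1)}=\vt q_j^{(2)}$ and $\vt p_j^{(1)}=\vt p_j^{(2)}$ on $\fl'\oplus\fl'$. This says that $S$ is closed. The middle term of (\ref{count}) is $2\dim\fl'=2|S|+2k(d-|S|)$. By the choice of $k$, this forces $r=2(d-|S|)$.
\end{proof}

Following Nishioka and Umemura, we formulate irreducibility by means of towers of differential fields. Classical functions are those obtained through algebraic extensions and through strongly normal extensions in the sense of Kolchin (\cite{Ko73}). The latter include solving a linear differential equation of any order, and composing with abelian functions.

\begin{corollary}\label{tower}
Let $g\ne1$, and let $d_0$ be the least size of a nonempty closed subset. Let $\C(x)=\F_0\subset\dots\subset\F_s$ be differential fields with constants $\C$, such that each $\F_{i+1}/\F_i$ is strongly normal or has transcendence degree less than $2d_0$. Then $\trdeg_{\F_s}\F_s(g,g')=2d$.

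If $g$ is coupled, then no element of $\C(x,g,g')$ outside $\C(x)$ lies in such a tower. In particular no such element satisfies an algebraic differential equation over $\C(x)$ of order less than $2d$.
\end{corollary}

\begin{proof}
Suppose that the transcendence degree over $\F_i$ is $2d$. By Theorem \ref{irred}, it can only drop by at least $2d_0$. So it does not drop in an extension of transcendence degree less than $2d_0$.

Suppose that $\F_{i+1}/\F_i$ is strongly normal. In a universal differential field, choose a copy $\F'$ of $\F_{i+1}$ over $\F_i$ which is algebraically independent of $\F_{i+1}(g,g')$ over $\F_i$. The transcendence degree over $\F'$ is $2d$. By strong normality, $\F'\F_{i+1}$ is generated over $\F'$ by finitely many constants. Adjoining one constant gives a differential extension of transcendence degree at most $1$, so there is no drop. Hence the transcendence degree is $2d$ over $\F'\F_{i+1}$, and so over $\F_{i+1}$.

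For the second part, $d_0=d$. By Theorem \ref{main}, $\C(x,g,g')$ is the function field of $\C\times Z_\fl$, so $\C(x)$ is algebraically closed in it. If an element outside $\C(x)$ belonged to $\F_s$, the transcendence degree over $\F_s$ would be less than $2d$.
\end{proof}

\subsection{Generic critical values.}\label{gen}

\begin{corollary}\label{generic}
Suppose that no three of $u_1,\dots,u_n$ are collinear, and that the distances $|u_i-u_j|$, $i<j$, are distinct. Let $g$ be a massive solution of (\ref{tt0}) which is not block diagonal for any nontrivial partition of $\{1,\dots,n\}$. Then $g$ is coupled, $2d=n(n-1)$, and the curve $(x,g,xg'g^{-1})$ is Zariski dense in $\C\times\SO_n\C\times\fso_n\C$.
\end{corollary}

\begin{proof}
The masses are distinct, so $\fl$ is the space of skew-symmetric matrices supported on the edges of a graph with vertices $1,\dots,n$. The graph is connected, as $g$ is not block diagonal. The $(i,k)$ entry of the gradient of $W_3$ is
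\[
\tfrac12\sum_{j\ne i,k}\bigl((u_i-u_j)(\bar u_j-\bar u_k)-(\bar u_i-\bar u_j)(u_j-u_k)\bigr)\,q_{ij}q_{jk},
\]
and all these coefficients are nonzero. Since $X_{W_3}$ is tangent to $\fl\oplus\fl$, if $ij$ and $jk$ are edges then so is $ik$. Hence the graph is complete. The same formula shows that a closed set which contains an edge contains all adjacent edges. So $g$ is coupled, and Theorem \ref{main} gives the rest.
\end{proof}

\begin{remark}
Cecotti and Vafa (\cite{CV93a}, formula (2.19)) identify the ratios
\[
\tau_{jk}=\frac{\langle\mu(u_1)\cdots\sigma(u_j)\cdots\sigma(u_k)\cdots\mu(u_n)\rangle}{\langle\mu(u_1)\cdots\mu(u_n)\rangle}
\]
of Ising scaling functions with the entries of $\sqrt{-1}\,(1+g)^{-1}(1-g)$, for a massive solution $g$. None of them vanishes identically for $j\ne k$. So, for any configuration as in Corollary \ref{generic}, the $\tau_{jk}$ with $j<k$ and their first derivatives are algebraically independent functions of the scale. Each of them satisfies an algebraic differential equation of order $n(n-1)$, and none of lower order.
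\qed
\end{remark}

\subsection{The tt*-Toda equations.}\label{todasec}

We regard a solution of (\ref{toda}) as a periodic sequence $w=(w_i)_{i\in\Z}$ of functions of $x=2|t|$. We call it \emph{decaying} if it is defined for large $x$ and tends to $0$. Every global solution is decaying (\cite{GIL}). A nonzero solution has minimal period $N\ge2$, and it is determined by $w_0,\dots,w_{\lfloor N/2\rfloor-1}$.

\begin{corollary}\label{todacor}
(i) A nonzero decaying solution of minimal period $N$ is coupled, and $d=\lfloor N/2\rfloor$.

\noindent(ii) Let $w^{(1)},\dots,w^{(r)}$ be nonzero decaying solutions, of minimal periods $N_1,\dots,N_r$, and let $\la_1,\dots,\la_r>0$. Assume that $w^{(s)}$ and $w^{(s')}$ do not differ by a shift of the index when $s\ne s'$ and $\la_s=\la_{s'}$. Then the functions
\[
\exp 2w_i^{(s)}(\la_sx),\qquad 1\le s\le r,\quad 0\le i<\lfloor N_s/2\rfloor,
\]
and their first derivatives are algebraically independent over $\C(x)$. They remain so over any tower as in Corollary \ref{tower}, with $d_0=\min_s\lfloor N_s/2\rfloor$.
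\end{corollary}

\begin{proof}
(i) We regard $w$ as a solution for $\fsl_N\C$, as in section \ref{eqs}. Put $a_j=2(w_j-w_{j-1})$. The map $w\mapsto a$ identifies anti-symmetric sequences with even functions on $\Z/N$ of mean zero, and (\ref{toda}) becomes
\[
a''+a'/x=Le^{a},\qquad (Lv)_j=2v_j-v_{j+1}-v_{j-1}.
\]
Write $a=\sum v_k\ga_k$, where $\ga_k(j)=\cos(2\pi jk/N)$ and $1\le k\le N/2$. The $\ga_k$ are eigenvectors of $L$, with distinct masses $2\sin(\pi k/N)$. In an eigenbasis of $\Pi$ the entries of $q$ are Fourier coefficients of $2w$, so the nonzero $q_\al$ are constant multiples of the \emph{modes} $v_k$.

Thus $\fl$ is spanned by the $\ga_k$ for $k$ in some set $\Sigma$. As $\fl$ is special, it contains $L(\ga_k\ga_l)$ for $k,l\in\Sigma$. We have
\begin{equation}\label{cos}
2\ga_k\ga_l=\ga_{k+l}+\ga_{k-l},
\end{equation}
so $\pm\Sigma\cup\{0\}$ is a subgroup of $\Z/N$. It is the whole group, because $N$ is the minimal period. So $d=\lfloor N/2\rfloor$. For $l\ne k$, (\ref{cos}) shows also that the equation for $v_k$ contains the monomial $v_lv_{|k-l|}$. Hence $w$ is coupled.

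(ii) Replacing $w(x)$ by $w(\la x)$ replaces $U$ by $\la U$. By Theorem \ref{main} and Corollary \ref{tower}, applied to the direct sum, it suffices to prove that modes of different solutions are not proportional. The closed sets are then unions of the sets of modes of the individual solutions.

Suppose that $w(\la x)$ and $\tilde w(\tilde\la x)$ have a pair of proportional modes. Let $S$ be the set of modes of $w$ which are proportional to a mode of $\tilde w$. The modes of $\tilde w$ and the modes of $w$ outside $S$ are coordinates on the special subspace of the pair. On this subspace, the equation for a mode in $S$ is a multiple of the equation for a mode of $\tilde w$. So it does not involve the modes of $w$ outside $S$, which means that $S$ is closed for $w$. By (i), $S$ contains all modes of $w$, and the same holds with $w$ and $\tilde w$ interchanged.

The special subspace is therefore the graph $\tilde a=Ca$ of a linear isomorphism, which matches up modes of equal mass. Its invariance gives the identity
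\[
\tilde\la^2\tilde Le^{Ca}=\la^2CLe^{a}
\]
for all even $a$ of mean zero. The linear forms $a_i$, $0\le i\le N/2$, are distinct, and so are the forms $(Ca)_j$, $0\le j\le\tilde N/2$. The $j$-th component of the left hand side contains $e^{(Ca)_j}$ with a nonzero coefficient. By linear independence of exponentials, $(Ca)_j=a_{\varpi(j)}$ for a bijection $\varpi$.

Now $C$ takes the lightest mode to the lightest mode, say $C\ga_1=c\,\tilde\ga_1$. Hence
\[
c\,\cos(2\pi j/\tilde N)=\cos(2\pi\varpi(j)/N)\qquad(0\le j\le\tilde N/2).
\]
Comparing the two sets of values, we find that $c=\pm1$ and $N=\tilde N$. Moreover either $\varpi(j)=j$, or $N$ is even and $\varpi(j)=N/2-j$. Equality of the masses gives $\la=\tilde\la$. So $\tilde w$ is a shift of $w$, contrary to the hypothesis.
\end{proof}

\begin{remark}
The tt* metric of the quantum cohomology of $\C P^{N-1}$ is a global solution of (\ref{toda}) for which $w_0,\dots,w_{N-1}$ have distinct logarithmic coefficients at $t=0$. Its minimal period is therefore $N$. Thus the metrics of all the projective spaces are algebraically independent of one another. For $N\ge4$, they cannot be obtained by solving linear equations and equations of order at most three.

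All our results use the condition at $x=\infty$. In the language of \cite{GH26} they concern the units of the groupoid of monodromy data, and we make no claim about its other points.
\qed
\end{remark}

\end{document}
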